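\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem*{dht}{Dense Hyperbolicity Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redthm}{Reduced Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\hf}{\hat f}

\title{A Short Proof that Hyperbolicity is Dense\\ in the Real Quadratic Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that conjugate real quadratic polynomials without
attracting or indifferent cycles are quasiconformally conjugate. Density of
hyperbolic maps follows. All a priori bounds are proved here, by two
elementary applications of the Schwarz lemma.
\end{abstract}

\section{Fundamental concepts}
\subsection{Introduction}

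\paragraph{The results.}
We prove the two theorems of \'Swi\k{a}tek's paper \cite{Sw}.

\begin{dht}
The parameters $a$ for which $x\mapsto ax(1-x)$ has an attracting cycle form
an open and dense subset of $(0,4]$.
\end{dht}

Up to an affine change of variable, a real quadratic polynomial with bounded
critical orbit is $f(z)=z^2+c$ with $c\in[-2,1/4]$. Its real points with
bounded orbits form an interval $I$. Call $f$ \emph{admissible} if it has no
attracting or indifferent cycle. We write $c_j=f^j(0)$, and put a hat on
objects that belong to a second polynomial $\hf$.

\begin{mainthm}
Let $f$ and $\hf$ be admissible, and let a homeomorphism $h:I\to\hat I$
conjugate them. Then $h$ extends to a quasiconformal homeomorphism of $\C$
which conjugates $f$ to $\hf$.
\end{mainthm}

\paragraph{How density follows.}
The deduction is classical, and uses Fact~\ref{kneading} below. Fix a
non-periodic kneading sequence. The parameters which realize it form a
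compact set. Indeed, no $c_j$ vanishes at a limit parameter, since nearby
maps would then have attracting cycles. Let $c$ be the largest element of
this set, and suppose there is another one, $\hat c$. The Main Theorem gives
an $f$-invariant Beltrami coefficient $\mu$. Integrating $t\mu$ for
$|t|<1/\|\mu\|_\infty$ gives a holomorphic family of conjugate polynomials,
with parameters $c(t)$, where $c(0)=c$ and $c(1)=\hat c$. These parameters
fill a neighborhood of $c$. No $c_j$ vanishes there, so the kneading sequence
is constant on a real neighborhood of $c$. This contradicts the choice of $c$.

Thus a non-periodic kneading sequence occurs at most once. On a parameter
interval without attracting cycles the kneading sequence is constant, hence
periodic, so every map in it has an indifferent cycle. But only countably many
real parameters have one \cite{DH1}. Density follows, because $a\in[1,4]$
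corresponds homeomorphically to $c\in[-2,1/4]$, and $0$ is attracting for
$a<1$. Openness is clear.

\paragraph{Relation to earlier proofs.}
The first published proofs are those of Graczyk and \'Swi\k{a}tek \cite{GS}
and of Lyubich \cite{Ly}. Both establish linear growth of moduli. Kozlovski,
Shen and van Strien \cite{KSS} use the enhanced nest instead. The shortest
route known to us, and the closest to this paper, combines three bodies of
work:
\begin{itemize}
\item complex bounds for renormalizations \cite{LS,LY,GS2};
\item bounds for the moduli of puzzle pieces, obtained from the Covering Lemma
of Kahn and Lyubich \cite{KL};
\item the pull-back argument of Avila, Kahn, Lyubich and Shen \cite{AKLS},
carried through infinitely many renormalizations by Cheraghi \cite{Ch}.
\end{itemize}
Parts of this route have been simplified before. Levin \cite{Le} has a soft
proof of complex bounds for bounded combinatorics. An elementary real version
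of the Covering Lemma is in \cite{KS}, and a recent proof of the general one
is in \cite{Dr}.

We keep the idea of the third item and replace the first two. Complex bounds
are proved for all combinatorial types at once, from the crudest real bound
and one inequality between angles. Bounds for moduli of puzzle pieces are not
needed at all. It is enough to bound the hyperbolic length of certain real
intervals, which is done by counting. We use no growth of moduli, no covering
lemma and no analysis of almost parabolic maps. Yoccoz's theorem \cite{Hu} is
not assumed, and we do not distinguish bounded from unbounded geometry.

\paragraph{A first reduction.}
A quasiconformal map is called \emph{real} if it commutes with complex
conjugation and preserves the orientation of $\R$. The words ``conjugate
pair'' always refer to $f$, $\hf$ and $h$ as in the Main Theorem. Note that
$h$ is increasing and odd.

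\begin{redthm}
For every conjugate pair there is a real quasiconformal map which sends $c_j$
to $\hat c_j$ for all $j\ge1$.
\end{redthm}

This gives the Main Theorem by Sullivan's pull-back argument. Let $B$ be the
conformal conjugacy between the basins of infinity which is tangent to the
identity at $\infty$. Take $H_0$ from the Reduced Theorem and change it to
equal $B$ near $\infty$. Define $H_{n+1}$ as the real solution of
$\hf\circ H_{n+1}=H_n\circ f$. It has the same maximal dilatation as $H_n$,
and again sends $c_j$ to $\hat c_j$. At each point of the basin, $H_n=B$ for
large $n$. The basin is dense, so the $H_n$ converge to a real quasiconformal
conjugacy. On $I$ it preserves itineraries, so it equals $h$.

\paragraph{Sources of the ideas.}
The shortest interval argument and the use of slit planes are due to Sullivan
\cite{Su}. Comparing a wide Poincar\'e neighborhood with its square root is
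the method of Levin and van Strien \cite{LS}. The nest of Section~\ref{puzzle}
is the favorite nest of \cite{AKLS}, and Section~\ref{pullback} adapts
Lemmas 3.1, 4.2 and 4.3 of that paper. Playing many disjoint visits against a
bounded degree is an idea of \cite{KL}. Working one renormalization at a time
and gluing goes back to \cite{Su,Sw,Ly}. What we have not found elsewhere is
the angle estimate, Lemma~\ref{angles}, and the proof of Theorem~\ref{length}
through the exact defect in Lemma~\ref{defect}.

\subsection{Plan of the paper}
The rest of this section derives the Reduced Theorem from
Theorems~\ref{one} and~\ref{bounds}. Theorem~\ref{one} concerns a single level
of renormalization. Theorem~\ref{bounds} says that every level looks like a
polynomial, and is proved in Section~\ref{cb}. Section~\ref{puzzle} bounds
lengths in the puzzle (Theorem~\ref{length}). Section~\ref{pullback} turns
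this into a bound on dilatation (Theorem~\ref{fill}). Section~\ref{last}
proves Theorem~\ref{one}.

\subsection{Classical tools}
A \emph{uniform} bound is a bound by an absolute constant, and $x\asymp y$
means that $x/y$ and $y/x$ are uniformly bounded. We write
$\D_r=\{|z|<r\}$. The hyperbolic metric of $\D=\D_1$ is $2|dz|/(1-|z|^2)$.
For an open interval $J$, put $\C_J=(\C\setminus\R)\cup J$.

\begin{fact}[\cite{MT,MS,Mi1}]\label{kneading}
The map $f$ is admissible if and only if its kneading sequence is not
periodic. In that case distinct points of $I$ have distinct itineraries, the
basin of infinity is dense, and $c\le-1.3$. Admissible maps with the same
kneading sequence form a conjugate pair.
\end{fact}

\noindent(For $c>-1.3$ there is a non-repelling cycle of period $1$, $2$ or $4$.)

\begin{fact}[Schwarz lemma]\label{schwarz}
A real inverse branch $\psi$ of an iterate of $f$, defined on $J$, extends to
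a univalent map $\C_J\to\C_{\psi(J)}$. Hence $\psi$ does not increase the
cross-ratio
\[
\frac{(x_3-x_1)(x_4-x_2)}{(x_2-x_1)(x_4-x_3)}
\]
of four ordered points of $\overline J$. Also, for an interval $A\subset J$
and $z\notin\R$, the angle under which $\psi(A)$ is seen from $\psi(z)$ is at
least the angle under which $A$ is seen from $z$.
\end{fact}

\begin{fact}[Straightening \cite{DH2,Ly}]\label{straight}
Let $g:U\to V$ be a real-symmetric quadratic-like map with connected Julia
set, whose critical point is a minimum on $\R$. Then a real quasiconformal map
of $\C$ conjugates $g$, near its filled Julia set, to a real polynomial
$z^2+c$. Its dilatation is bounded in terms of a lower bound for the modulus
of $V\setminus\overline U$.
\end{fact}

\begin{fact}[\cite{Mi2}]\label{rays}
For $c$ in a complex neighborhood of $[-2,-1.3]$, the external rays of angles
$1/5,4/5$ land at one point of the cycle of period two, and those of angles
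$2/5,3/5$ land at the other. The closures of these rays move holomorphically
with $c$ and do not contain $c$.
\end{fact}

We also use Koebe's distortion theorem and the standard theory of
quasiconformal maps \cite{Ah,LV,BR}: compactness, Mori's inequality, the
Beurling--Ahlfors and Bers--Royden extensions, and the following two facts.
\begin{itemize}
\item \emph{Gluing.} A homeomorphism of $\C$ which agrees with a
quasiconformal map on a closed set, and is quasiconformal off that set, is
quasiconformal. The two maps have the same dilatation almost everywhere on the
set.
\item \emph{Interpolation.} An orientation preserving correspondence between
the boundaries of two annuli bounded by quasicircles, given near each curve by
a quasiconformal map, extends quasiconformally to the annuli. The extension
can be taken real if the data are real. Its dilatation is bounded when the
data range over a compact family of bounded dilatation.
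\end{itemize}

\begin{lem}\label{flat}
Let $D\Subset D'$ be round disks in the sphere, symmetric about $\R$. Let
$\mathcal F$ be a compact family of real $K$-quasiconformal maps, each of
which sends some point of $D\cap(\R\cup\{\infty\})$ into $D$. Then for each
$\phi\in\mathcal F$ there are real $K'$-quasiconformal maps $u,\hat u$, equal
to the identity off $D'$, such that $\hat u\circ\phi\circ u$ is the identity
on $D$. The constant $K'$ does not depend on $\phi$.
\end{lem}

\begin{proof}
By compactness there is a finite list of symmetric round disks
$\Delta\Subset D$ such that each $\phi$ maps one of them into $D$. For that
$\Delta$ choose $u$, the identity off $D'$, which is a M\"obius map from $D$
onto $\Delta$. Interpolate between $\phi\circ u$ on $D$ and the identity off
$D'$, and let $\hat u$ be the inverse of the result.
\end{proof}

\subsection{Renormalizable maps}\label{ren}
Let $f$ be admissible. An interval $T=[-t,t]$ is \emph{periodic} of period $p$
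if $f^p(T)\subset T$, $f^p(\partial T)\subset\partial T$, and
$T,f(T),\dots,f^{p-1}(T)$ have disjoint interiors. The interval $I$ has period
$1$. Rescale $f^p|T$ by $\pm t$ to a map $g$ of $[-1,1]$ with $g(\pm1)=1$, and
write $g(0)=-\gamma$. Then
\begin{equation}\label{high}
0<g(\gamma)\le\gamma\le1 .
\end{equation}
Indeed, $1$ is repelling, so $g(x)<x$ on $[0,1)$; otherwise the largest fixed
point in $[0,1)$ would be non-repelling. If $g(\gamma)\le0$, then $g^2$ maps
$[-\gamma,0]$ increasingly into itself, and again has a non-repelling fixed
point.

The \emph{cores} of $T$ are the intervals $C_k$ with endpoints $c_k$ and
$c_{k+p}$, for $1\le k\le p$. By \eqref{high}, $C_k$ contains all the points
$c_{k+jp}$, and $f^{p-k}$ maps $C_k$ monotonically onto $C_p$. A family of
intervals is \emph{$\delta$-separated} if the distance between any two of them
is at least $\delta$ times the length of either.

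\begin{thm}\label{one}
There are absolute constants $K$ and $\delta>0$ such that every conjugate pair
satisfies one of the following.
\begin{itemize}
\item[(i)] Some real quasiconformal map sends $c_j$ to $\hat c_j$ for all $j\ge1$.
\item[(ii)] There is a periodic interval $T$ of period $p\ge2$ such that the
cores of $T$ are $\delta$-separated, so are those of $h(T)$, and a real
$K$-quasiconformal map sends each $C_k$ onto $\hat C_k$.
\end{itemize}
\end{thm}

\begin{thm}\label{bounds}
Let $T$ be a periodic interval of an admissible map. The maps
$f^{p-k}:f^k(T)\to T$, $1\le k\le p$, have uniformly bounded distortion. A
real, uniformly quasiconformal map conjugates $g|[-1,1]$ to an admissible
polynomial on its interval $I$.
\end{thm}

\paragraph{Theorems \ref{one} and \ref{bounds} imply the Reduced Theorem.}
Start with $T_0=I$. Given a periodic interval $T_n$ of period $p_n$, apply
Theorem~\ref{bounds} to $T_n$ and $h(T_n)$. This yields a conjugate pair, to
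which we apply Theorem~\ref{one}. In case (i) we stop. In case (ii) we obtain
a periodic interval $T_{n+1}$ of $f$, of larger period. If $C$ is a core of
$T_n$, call the cores of $T_{n+1}$ inside $C$ its \emph{successors}. There are
at least two.

Transport the map given by Theorem~\ref{one} to $C$, using the conjugacies and
the iterates of Theorem~\ref{bounds}. Extend these iterates affinely outside
$C$ and $\hat C$, so that they become uniformly quasisymmetric maps of $\R$.
The Beurling--Ahlfors extension then gives a real quasiconformal map $\phi_C$
with $\phi_C(C)=\hat C$. In case (i) it sends each $c_j\in C$ to $\hat c_j$.
In case (ii) it is uniformly quasiconformal and sends each successor $C'$ onto
$\hat C'$. Moreover, for both maps the successors are $\delta$-separated, with
a new absolute $\delta$.

Write $sC$ for the open round disk concentric with $C$ and of diameter $s|C|$.
Fix $a$ with
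\[
a_0:=1+\frac{\delta}{1+\delta}<a<b:=1+\delta .
\]
The disks $bC'$ around the successors are disjoint. They lie in $a_0C$, because
$|C'|\le|C|/(1+\delta)$. We now apply Lemma~\ref{flat} several times, after
affine normalization in the domain and in the range. For each successor use
the disks $aC'\Subset bC'$. Also use the exteriors of $aC$ and $a_0C$. These
modifications have disjoint supports, in the domain and in the range. After
them, $\phi_C$ agrees outside $aC$ with the increasing affine map
$C\to\hat C$, and on each $aC'$ with the increasing affine map $C'\to\hat C'$.
In case (ii) it is still uniformly quasiconformal. In case (i) only the outer
modification is made, and $\phi_C|C$ does not change.

These maps fit together along the circles $\partial(aC)$. Use $\phi_C$ on $aC$
minus the disks of its successors, and the affine map outside the largest
disk. If the process stops, finitely many maps are involved and we are done.
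Otherwise cut the construction at level $n$, using affine maps on the disks of
that level. The result is uniformly quasiconformal and sends $c_j$ to
$\hat c_j$ for $j\le2p_n$. Take a subsequential limit. \qed

\section{Complex bounds}\label{cb}
This section proves Theorem~\ref{bounds}. We may assume $p\ge2$. Put
$\lambda=2/\sqrt3$.

\subsection{Real estimates}
\begin{lem}\label{shortest}
The maximal monotone branch of $f^{p-1}$ on $f(T)$ covers $[-\lambda t,\lambda t]$.
\end{lem}

\begin{proof}
Write $J_k=f^k(T)$ for $1\le k\le p$. By \eqref{high}, $0$ is interior to
$J_p$. Let $M_k$ be the image of the maximal monotone branch of $f^{k-1}$ on
$J_1$. Each component of $M_k\setminus J_k$ is unbounded or contains some
$J_m$ with $m<k$, up to an endpoint. Indeed, a finite endpoint of the branch
is sent to $0$ by $f^{j-1}$ for some $j<k$. At that time the image contains a
half of $T$, and $f^{k-j}$ maps this half onto $J_{k-j}$.

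Let $d=\min_{1\le m<p}\max_{x\in J_m}|x|$, attained at $m=i$. By the above,
$M_p\supset[-d,d]$. Also $J_1=[c,c+t^2]$, and $J_{i+1}\subset[c+t^2,c+d^2]$.

Take a shortest interval $J_k$. Then $M_k$ contains the concentric interval of
three times its length. Pull this interval back by $f^{k-1}$, and let $N$ be
the part of the pull-back to the right of $J_1$. Fact~\ref{schwarz} gives
$1+|J_1|/|N|\le4$. Suppose that $N$ extends beyond $c+d^2$. Then $f^{k-1}$ is
monotone on $J_{i+1}$, which forces $i+k\le p$. Its image $J_{i+k}$ is then
shorter than $J_k$, which is impossible. So $d^2-t^2\ge|N|\ge t^2/3$.
\end{proof}

The distortion bound of Theorem~\ref{bounds} now follows from Koebe's theorem.
Moreover, there is a univalent map $\psi$ on $\C_{(-\lambda,\lambda)}$,
increasing on the real line, with
\[
\psi(g(z))=z^2,\qquad \psi(-\gamma)=0,\qquad\psi(1)=1 .
\]
Put $m=\psi(0)$ and $b=-\psi(-1)$. By \eqref{high}, $0<m<\gamma^2$. For
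$1\le s<\lambda$, Fact~\ref{schwarz} at the points $-\lambda,-s,-\gamma,0$ gives
\[
\frac{m-\psi(-s)}{m}\le\frac{s(\lambda-\gamma)}{\gamma(\lambda-s)},
\qquad\text{so}\qquad
-\psi(-s)\le\frac{\lambda}{\lambda-s}\,\gamma(s-\gamma).
\]
Since $\lambda/(\lambda-1)<8$, we obtain
\begin{equation}\label{mb}
0\le m\le\gamma^2,\qquad 0\le b\le8\gamma(1-\gamma).
\end{equation}

Fix $\rho=1.1<\lambda$. We have $\psi(x)<x^2$ on $(1,\lambda)$. This holds near
$1$, and the first point of equality would be a non-repelling fixed point of
$g$. Apply Fact~\ref{schwarz} at $0,1,\rho,\lambda$, and use $m>0$ and
$\psi(\lambda)\le\lambda^2$. We get
\[
\frac{\psi(\rho)}{\lambda^2-\psi(\rho)}\le\frac{\rho}{(\lambda+1)(\lambda-\rho)}
<\frac{\rho^2}{\lambda^2-\rho^2}.
\]
Hence there are absolute constants $b_1$ and $\rho_1\in(1,\rho)$ with
\begin{equation}\label{rho}
\psi([-\rho,\rho])\subset[-b_1,\rho_1^2].
\end{equation}
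Fix $\rho_2\in(\rho_1,\rho)$.

\subsection{An estimate of angles}
For $z\notin\R$, let $\Theta(z)$ be the larger of the two angles under which
$[0,1]$ and $[-1,0]$ are seen from $z$. Splitting $[-1,1]$ into its halves is
what makes the constant $\lambda$ sufficient.

\begin{lem}\label{angles}
There are absolute constants $\kappa<1$ and $\epsilon_1>0$ with this property.
If $z\notin\R$, $\zeta^2=\psi(z)$, $|\zeta|\ge\rho_2$ and
$\Theta(\zeta)\le\epsilon_1$, then $\Theta(z)\le\kappa\,\Theta(\zeta)$.
\end{lem}

\begin{proof}
By symmetry, let $\zeta=\xi+i\eta$ with $\xi,\eta>0$. Then $\Theta(\zeta)$ is
the angle of $[0,1]$. By Fact~\ref{schwarz}, $\Theta(z)$ is at most the larger
of the angles of $J=[0,1]$ and $J=[-b,m]$, seen from $\zeta^2$. The ratio of
such an angle to $\Theta(\zeta)$ is
\[
2\xi\int_J\frac{ds}{|\zeta^2-s|^2}\ \Big/\ \int_0^1\frac{ds}{|\zeta-s|^2}.
\]
It tends to $0$ as $\zeta\to\infty$, and it is continuous up to the half-line
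$\zeta=\xi>1$. If $\Theta(\zeta)$ is small and $|\zeta|\ge\rho_2$, then $\zeta$
is close to $[\rho_2,\infty]$ on the sphere. The triples $(\gamma,m,b)$
satisfying \eqref{mb} form a compact set. So it suffices to show that both
ratios are less than $1$ at each real $\xi>1$.

For $J=[0,1]$ the ratio is $2/(\xi+1)$. This also settles $J=[-b,m]$ when
$\gamma=1$, since then $b=0$. For $\gamma<1$ the second ratio is
\[
\frac{2(\xi-1)m}{\xi^2-m}+\frac{2(\xi-1)b}{\xi^2+b}
\ \le\ \bigl(1-\sqrt{1-m}\bigr)+\bigl(\sqrt{1+b}-1\bigr).
\]
Here each term is estimated by $2(\xi-1)(1+s)\le\xi^2-1+s^2$, with
$s=\sqrt{1-m}$ and $s=\sqrt{1+b}$ respectively. By \eqref{mb}, the right side
is less than $1$ provided that
$8\gamma(1-\gamma)<1-\gamma^2+2\sqrt{1-\gamma^2}$, that is,
\[
7\gamma-1<2\sqrt{(1+\gamma)/(1-\gamma)} .
\]
This is clear for $\gamma\le1/7$. For $\gamma>1/7$ it follows from
$(7\gamma-1)^2(1-\gamma)\le32/7<4(1+\gamma)$.
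\end{proof}

\subsection{Proof of Theorem \ref{bounds}}
By \eqref{rho} and Fact~\ref{schwarz}, $\psi(\D_\rho)$ lies in the disk with
diameter $[-b_1,\rho_1^2]$. The square roots of the points of this closed disk
form a fixed compact set, which meets $\R$ in $[-\rho_1,\rho_1]$. So
$\Theta\ge\epsilon_0$ on its part outside $\D_{\rho_2}$, for an absolute
$\epsilon_0>0$. Fix $0<\epsilon<\min(\epsilon_0,\epsilon_1)$ and put
\[
V=\D_\rho\cup\{\Theta>\epsilon\},\qquad U=\{\zeta:\zeta^2\in\psi(V)\}.
\]
The domain $V$ is bounded, star-shaped about $0$, and contained in
$\C_{(-\lambda,\lambda)}$. It contains $-\gamma$. Thus $g:U\to V$ is a branched
double covering between topological disks.

Let $\zeta\in U$ with $|\zeta|\ge\rho_2$. If $g(\zeta)\in\D_\rho$, then
$\Theta(\zeta)\ge\epsilon_0$. Otherwise $\Theta(g(\zeta))>\epsilon$, and
Lemma~\ref{angles} gives $\Theta(\zeta)\ge\min(\epsilon_1,\epsilon/\kappa)$.
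Therefore
\[
U\subset\overline{\D}_{\rho_2}\cup
\{\Theta\ge\min(\epsilon_0,\epsilon_1,\epsilon/\kappa)\}.
\]
This is a fixed compact subset of the fixed domain $V$. So $g$ is
quadratic-like with a uniform modulus, and Fact~\ref{straight} applies. The
resulting polynomial is admissible, because if its kneading sequence were
periodic, so would be that of $f$. \qed

\section{Lengths in the puzzle}\label{puzzle}
In this section and the next, $f$ is admissible and its critical orbit is infinite.

\subsection{The puzzle and the favorite nest}
Let $y>0$ and $f(y)=-1-y$ be the points of period two. Let $\Gamma$ consist of
these points, the equipotential of height $1$, and the parts of the four rays
of Fact~\ref{rays} inside that equipotential. The \emph{pieces} of depth $n$
are the bounded components of $\C\setminus f^{-n}(\Gamma)$.

Pieces are Jordan domains, and any two are nested or disjoint. A piece is
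\emph{critical} if it contains $0$. A piece of depth $n+1$ is mapped by $f$
onto a piece of depth $n$, with degree two if it is critical and conformally
otherwise. A piece which meets $\R$ is symmetric about $\R$ and meets it in an
interval, its \emph{trace}. Let $Q_0$ be the critical piece of depth $1$. Its
trace is $(-y,y)$. All critical pieces used below have positive depth, so they
are symmetric about $0$.

Let $Q$ be a critical piece. The points whose orbits enter $Q$ form disjoint
pieces, the \emph{landing domains} of $Q$. Each is mapped conformally onto $Q$
at its first entry time, and $Q$ itself is one of them. Likewise the domain of
the first return map $R_Q$ consists of pieces, the \emph{return domains}. The
critical one is mapped onto $Q$ with degree two, and the others conformally.

Until the end of this section we assume two conditions.
\begin{itemize}
\item[(A)] $f^4(x)=-y$ for some $x\in[0,y]$.
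\item[(R)] The critical orbit visits every critical piece infinitely often.
\end{itemize}

Given $Q_i$, write $R=R_{Q_i}$. Let $P_i$ be the critical return domain, and
$s_i$ its return time. If $R^k(0)\in P_i$ for all $k$, the nest \emph{stops}.
Otherwise let $k$ be minimal with $R^k(0)\notin P_i$, and let $n>k$ be minimal
with $R^n(0)\in P_i$. Write $R^n(0)=f^{t_{i+1}}(0)$. Let $Q_{i+1}\subset P_i$
be the critical piece which $G_{i+1}=f^{t_{i+1}}$ maps onto $Q_i$.

\begin{lem}\label{nest}
For $i\ge1$, the map $G_i:Q_i\to Q_{i-1}$ has degree two. We have $s_i\ge t_i$
and $t_{i+1}\ge2t_i$. The piece $G_i(P_i)$ is a landing domain of $Q_i$
contained in $P_{i-1}$.
\end{lem}

\begin{proof}
Use the notation $R,k,n$ of the construction of $Q_i$. Suppose an intermediate
image of $Q_i$ contains $0$. It is then $R^j(Q_i)$ for some $0<j<n$, and lies
in $P_{i-1}$. So $j<k$. Hence $R^{k-j}(0)\in R^k(Q_i)$. But the first is a
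point of $P_{i-1}$, and the second lies in a different return domain. This
proves that the degree is two.

It follows that $f^j(Q_i)\cap Q_i=\emptyset$ for $0<j<t_i$, since otherwise
$f^j(Q_i)$ would contain $Q_i$. So every return to $Q_i$ takes time at least
$t_i$, and both inequalities follow. The pieces $f^j(P_i)$, $1\le j\le s_i$,
are landing domains of $Q_i$. For $j=t_i$ this piece contains
$G_i(0)\in P_{i-1}$ and is deeper than $P_{i-1}$.
\end{proof}

\subsection{The length estimate}
Write $|A|_i$ for the length of a real interval $A$ in the hyperbolic metric of
$Q_i$. Put $\ell_i=|P_i\cap\R|_i$ and $\sigma=\log4$.

\begin{thm}\label{length}
There is an absolute constant $L$ such that $\ell_i\le L$ for all $i$.
\end{thm}

\begin{lem}\label{defect}
\begin{itemize}
\item[(a)] Let an iterate $G:Q'\to Q$ between critical pieces have degree two.
On the trace of $Q'$, the hyperbolic length element of $Q'$ equals the
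pull-back of that of $Q$ plus a positive measure of total mass $\sigma$.
\item[(b)] Let $W$ be a piece such that $W,\dots,f^{j-1}(W)$ are disjoint and
$W\cup f^j(W)\subset Q_n$. If $f^j$ is monotone on a real interval
$A\subset W$, then $|A|_n\le|f^j(A)|_n+\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In suitable real uniformizations $G(z)=\pm z^2$. For $0\le x<1$,
\[
\frac{2}{1-x^2}-\frac{4x}{1-x^4}=\frac{2(1-x)}{(1+x)(1+x^2)},
\]
and the integral of this over $[0,1]$ is $\log2$.

(b) On $W$, the map $f^j$ is an iterate of $R_{Q_n}$. By the Schwarz lemma, a
step through a non-critical return domain does not decrease length. By the
Schwarz lemma and (a), a step through $P_n$ decreases it by at most the mass
of the current interval for one fixed measure of total mass $\sigma$. These
intervals are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
\emph{The first level.} Take $x$ from (A). Its orbit never enters $(-y,y)$.
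Indeed, $f(x)\le f(y)<-y$ and $f^2(x)\ge y$. Also $|f^3(x)|>y$, because
$f^4(x)=-y>f(y)$. From then on the orbit runs through $-y$ and the cycle. So
the trace of $P_0$ lies in $[-x,x]$. Since $f^4(y)=y$, the distance $y-x$ is
uniformly positive. The piece $Q_0$ depends continuously on $c\in[-2,-1.3]$.
Hence $\ell_0$ is uniformly bounded.

The map $G_{i+1}$ sends the trace of $P_{i+1}$ into that of $P_i$, and is at
most two-to-one. By (a), $\ell_{i+1}\le2\ell_i+\sigma$. So it remains to prove
\begin{equation}\label{contract}
\ell_{n+18}\le\ell_n/2+84\sigma
\end{equation}
whenever both sides are defined. Put $m=n+16$.

\emph{Landing domains of $P_m$ are short.} Let $A$ be a half of the trace of
$P_m$. The sixteen times $t_{n+1}<\dots<t_m$ do not exceed $s_m$. At these
times the images of $P_m$ are distinct landing domains of $Q_m$. They lie in
$P_n$, because $G_i(0)\in P_{i-1}\subset P_n$. So one of the corresponding
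images of $A$ has length at most $\ell_n/16$ in $Q_n$. By (b) and symmetry,
$|P_m\cap\R|_n\le\ell_n/8+2\sigma$. By (b) again, every landing domain
$D\subset Q_n$ of $P_m$ satisfies
\begin{equation}\label{short}
|D\cap\R|_n\le\ell_n/8+3\sigma .
\end{equation}

\emph{The degree is bounded.} Consider
$G=G_{n+1}\circ\dots\circ G_{m+2}:Q_{m+2}\to Q_n$. First, $G_{m+2}$ maps
$P_{m+2}$ with degree two onto a landing domain $W$ of $Q_{m+2}$. The remaining
factors compose to $f^u$, where $u=t_{n+1}+\dots+t_{m+1}<t_{m+2}$. If $W$ has
not landed before time $u$, then $f^u|W$ is conformal, and $f^u(W)$ is a
landing domain of $Q_{m+2}$. Otherwise $f^u(W)=f^j(Q_{m+2})$ with
$0<j<t_{m+2}$. Then $f^u|W$ has degree two, and $f^u(W)$ is later mapped onto
$Q_{m+1}$. In both cases $G|P_{m+2}$ has degree at most four, and some iterate
maps $G(P_{m+2})$ into $P_m$. So $G(P_{m+2})$ lies in a landing domain
$D\subset Q_n$ of $P_m$.

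Follow the trace of $P_{m+2}$, as a path, through the eighteen factors of $G$.
At each stage the path covers each point at most four times. By (a), each
factor decreases its length by at most $4\sigma$. Hence
$\ell_{m+2}\le4|D\cap\R|_n+72\sigma$. With \eqref{short} this is
\eqref{contract}.
\end{proof}

\section{Pull-back of quasiconformal maps}\label{pullback}
Fix a conjugate pair with infinite critical orbits. Recall that $B$ is the
conformal conjugacy between the basins of infinity.

\subsection{Fillings}
\begin{lem}\label{match}
For each $n\ge1$ there is a real quasiconformal map $H_n$ which fixes $0$ and
agrees with $B$ in the basin outside the pieces of depth $n$. The map $H_1$ is
uniformly quasiconformal.
\end{lem}

\begin{proof}
By Fact~\ref{rays}, the graph $\Gamma$, the exterior of its equipotential and
the point $c$ move holomorphically over a neighborhood of $[-2,-1.3]$. Off the
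point $c$, the motion is given by the B\"ottcher coordinates. Its local
Bers--Royden extension is canonical, hence real for real parameters. A bounded
number of such extensions gives a real, uniformly quasiconformal $H_0$ which
equals $B$ outside the pieces of depth $0$ and sends $c$ to $\hat c$. Let $H_1$
be its real lift.

Given $H_n$, observe that $H_n$ and $h$ agree on the real preimages of order
$n$ of the cycle, since both map this finite set increasingly onto its
counterpart. So $H_n(c)$ and $\hat c=h(c)$ lie in the same piece of depth $n$.
Change $H_n$ inside the piece containing $c$ so that it sends $c$ to $\hat c$,
and let $H_{n+1}$ be the real lift.
\end{proof}

For a piece $Q$ of depth $n$, put $\hat Q=H_n(Q)$. Inside $I$ the traces of $Q$
and $\hat Q$ correspond under $h$. So (A), (R) and the construction of the nest
are the same for the two maps. A \emph{filling} of a critical piece $Q$ is a
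real quasiconformal homeomorphism $Q\to\hat Q$ with the boundary values of
$H_n$.

\begin{lem}\label{spread}
A $K$-quasiconformal filling of a critical piece $Q$ extends to a real
$K$-quasiconformal map $H$ of $\C$ with $\hf\circ H=H\circ f$ off $Q$. In the
basin, $H=B$ outside the landing domains of $Q$.
\end{lem}

\begin{proof}
Let $q$ be the depth of $Q$. Let $H^0$ be the filling on $Q$, and $H_q$
elsewhere. Let $H^{j+1}$ be the filling on $Q$. Off $Q$, let it be the real
lift of $H^j$ by the double coverings $\C\setminus Q\to\C\setminus f(Q)$ and
$\C\setminus\hat Q\to\C\setminus\hf(\hat Q)$. The two definitions agree on
$\partial Q$, and the maximal dilatation does not increase with $j$.

By induction, $H^j$ is a conformal lift of the filling on each landing domain
with entry time at most $j$. Outside these domains and the pieces of depth
$q+j$, it equals $B$. So $H^j$ converges to a quasiconformal map $H$ with the
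required equivariance. Its dilatation is at most $K$ almost everywhere, except
possibly on the set $X$ of points of the Julia set which never enter $Q$.

We check that $X$ has zero area. Let $x\in X$, and discard the countably many
preimages of the cycle of period two. This cycle is repelling, so the orbit of
$x$ accumulates at an interior point of some piece $Y$ of depth $q$. The
pull-backs of $Y$ along this orbit are conformal. Their inner radii tend to
zero, because the basin is dense. Pull back a fixed disk of the basin inside
$Y$. By Koebe's theorem, $x$ is not a density point of the Julia set.
\end{proof}

\subsection{A uniform bound on dilatation}
Assume (A) and (R). Fix $r$ so that $\D_r$ has hyperbolic radius $L+1$. For a
real point $v$ of a piece, the \emph{chart at $v$} is the Riemann map of the
piece onto $\D$ which sends $v$ to $0$ with positive derivative.

\begin{thm}\label{fill}
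Each $Q_m$ has a uniformly quasiconformal filling which is the identity on
$\D_r$ in the charts at $0$. If the nest stops at $Q_m$, the same holds for
$P_m$.
\end{thm}

\begin{proof}
Put $v_m=0$ and $v_{i-1}=G_i(v_i)$, and define $\hat v_i$ likewise. By
Lemma~\ref{nest}, the traces of the $P_i$ contain $v_i$, $0$ and $G_{i+1}(0)$.
Use the charts at $v_i$ and $\hat v_i$. We construct by induction fillings of
the $Q_i$ which are the identity on $\D_r$.

The map $H_1|Q_0$ is uniformly quasiconformal and matches the critical points.
These lie within distance $L$ of the origin. So, extended by reflection, it
belongs to a compact family. Lemma~\ref{flat} makes it the identity on $\D_r$,
with a uniform dilatation $K_0$.

In the charts, $G_i$ and $\hat G_i$ are real Blaschke products of degree two
which fix $0$. By Theorem~\ref{length}, their critical values lie within
distance $L$ of $0$. So they range over a compact family, and their critical
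values lie in $\D_r$. Put $\Omega=G_i^{-1}(\D_r)$ and
$\hat\Omega=\hat G_i^{-1}(\D_r)$. By the Schwarz lemma these Jordan domains
contain $\overline{\D}_r$.

Restrict the filling of $Q_{i-1}$ to $\D\setminus\D_r$, and lift it to a map
$\D\setminus\Omega\to\D\setminus\hat\Omega$. Since $B$ is a conjugacy, one of
the two lifts has the boundary values required on $\partial Q_i$. This lift is
real and has the same maximal dilatation. On $\partial\Omega$ it is a branch of
$\hat G_i^{-1}\circ G_i$. Interpolate between this branch and the identity on
$\D_r$. By compactness, the interpolation has a uniform dilatation $K_1$. It is
made in a region disjoint from the lift, so the dilatations do not multiply.
Every filling obtained is $\max(K_0,K_1)$-quasiconformal.

If the nest stops at $Q_m$, repeat the argument with the additional map
$G_{m+1}=R_{Q_m}:P_m\to Q_m$ and with $v_{m+1}=0$. This is legitimate because
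$G_{m+1}(0)\in P_m$.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{last}
If the critical orbits are finite, they are ordered alike and (i) is clear.
Assume they are infinite.

\subsection{Period doubling}
Suppose that (A) fails, so that $f^4>-y$ on $[0,y]$. Let $\alpha<-y$ be the
negative fixed point. Since $c<-y$, the map $f^3$ does not vanish on $[0,y]$,
and therefore $c_3<0$. Now $c_4>-y>\alpha$ gives $c_3<\alpha$, and hence
$|c_2|<|\alpha|$. So $[\alpha,-\alpha]$ is periodic of period two, with cores
$[c_1,c_3]$ and $[c_4,c_2]$. Their lengths are $c_2^2$ and
$c_1^2-c_3^2\ge c_2^2$, and the gap between them exceeds $|\alpha|-y$. For
$c\in[-2,-1.3]$, both $c_2$ and $|\alpha|-y$ are uniformly positive. The same
holds for $\hf$. A piecewise affine map with uniformly bounded slopes and
inverse slopes therefore gives (ii). From now on assume (A).

\subsection{The non-recurrent case and the infinite nest}
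Suppose that (R) fails. Let $c_j$, $j\ge0$, be the last point of the critical
orbit in a critical piece of depth $n$. Then the orbit never returns to the
critical piece $Q$ of depth $n+j$. Apply Lemma~\ref{spread} to any filling of
$Q$. The point $H(c)$ has the same itinerary as $\hat c$, so it equals $\hat c$.
Then $H(c_i)=\hat c_i$ for all $i\ge1$, which is (i).

Suppose that (R) holds and the nest is infinite. Apply Lemma~\ref{spread} to
the fillings of Theorem~\ref{fill}. We get uniformly quasiconformal maps which
fix $0$ and equal $B$ outside the pieces of ever greater depth. Their limit
equals $B$ on the dense basin. So it is a conjugacy, and (i) holds.

\subsection{The finite nest}
Suppose that the nest stops at $Q=Q_m$. Put $P=P_m$, $p=s_m$ and
$g=f^p:P\to Q$. Then $p\ge2$, since $f(Q_0)$ is disjoint from $Q_0$. On the
trace of $P$, the map $g$ is unimodal, it sends the endpoints outside the
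closure of this trace, and its critical orbit does not escape. Change the sign
of the variable, if necessary, so that $0$ is a minimum. Then $g$ has a largest
fixed point $t>0$, and $g(0)\ge-t$. Thus $[-t,t]$ is periodic of period $p$.

\paragraph{The cores are separated.}
The cores $C_k$ lie in the disjoint landing domains $f^k(P)$ of $Q$,
$1\le k\le p$. By Theorem~\ref{length}, each has hyperbolic length at most $L$
in its domain. A piece with trace $J$ is contained in $\C_J$. Hence the
distance from $C_k$ to the ends of the trace is at least $\delta|C_k|$, with an
absolute $\delta$. The same holds for $\hf$.

\paragraph{The sizes of the central cores.}
Identify $Q$ and $\hat Q$ with $\D$ by the charts at $0$. Put $w=g(0)$, and let
$d$ be the distance from $0$ to $\partial P$. By \eqref{high}, the endpoints
$w$ and $g(w)$ of $C_p$ have opposite signs, and $|g(w)|\le|w|$. By
Theorem~\ref{length}, $|w|\le r_0$ for an absolute $r_0<r$. Let $\chi$ be the
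chart of $P$ at $0$. Since $g$ is a double covering branched at $0$,
\[
|\chi(w)|^2=\left|\frac{g(w)-w}{1-w\,g(w)}\right| .
\]
This is comparable to $|w|$ and uniformly less than $1$. Koebe's theorem gives
$|w|\asymp d\,|\chi(w)|$, so $|w|\asymp d^2$. Likewise
$|\hat w|\asymp\hat d^{\,2}$.

Apply Lemma~\ref{spread} to the filling of $P$ from Theorem~\ref{fill}. This
gives a $K$-quasiconformal map $(Q,P,0)\to(\hat Q,\hat P,0)$, with $K$
absolute. By Mori's inequality, $\hat d\le16\,d^{1/K}$ and
$d\le16\,\hat d^{\,1/K}$. Consequently
\[
\log(r/|w|)\asymp\log(r/|\hat w|).
\]

\paragraph{Matching the cores.}
By the last estimate, there is a uniformly quasiconformal radial map of $\D_r$
which is the identity on the boundary and takes the circle of radius $|w|$ to
that of radius $|\hat w|$. Take it to be a power map outside the first circle
and linear inside. It sends $w$ to $\hat w$. A further uniformly
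quasiconformal correction in $\D_r$, fixing $\hat w$, moves the image of $g(w)$
to $\hat g(\hat w)$. This is possible because both points lie on the other side
of $0$ from $\hat w$, at distance at most $|\hat w|$ from $0$.

The filling of $Q$ from Theorem~\ref{fill} is the identity on $\D_r$. Replace
it there by the map just constructed. We obtain a uniformly quasiconformal
filling which sends $C_p$ onto $\hat C_p$. Lemma~\ref{spread} extends it to a
map $H$ of the plane. On the landing domain $f^k(P)$ we have
$\hf^{p-k}\circ H=H\circ f^{p-k}$, so $H(C_k)=\hat C_k$ for every $k$. This is
(ii). Theorem~\ref{one} is proved, and with it the Main Theorem. \qed

\end{document}
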